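\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=26mm,right=26mm,top=27mm,bottom=27mm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\stc}{\operatorname{sc}}
\newcommand{\hsc}{\operatorname{hsc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lsym}{L_{\mathrm{sym}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\title{Determinizing Symmetric and Loop-Free Unambiguous\\
Two-Way Finite Automata with $2^{O(n)}$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
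\maketitle

\begin{abstract}
We show that every $n$-state symmetric two-way finite automaton, and
every $n$-state loop-free unambiguous one, is equivalent to a halting
two-way deterministic automaton with at most $2\cdot16^n+2$ states,
over any alphabet. The standard simulations use $2^{O(n\log n)}$ and
$2^{O(n^2)}$ states, respectively. We also obtain a linear exponent for
loop-free two-way automata weighted over any fixed finite ring, and show
that over $\FF_2$ a linear exponent is necessary. All upper bounds come
from one theorem. If the states of a one-way nondeterministic automaton
form a finite abelian group $G$, and its initial set, final set and
transition relations are cosets, then it has an equivalent two-way
deterministic automaton with $2|G|^2+2$ states. That machine stores one
element of $G$, one character of $G$, and a direction. We do not settle
whether a linear exponent suffices for arbitrary two-way
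nondeterministic automata.
\end{abstract}

\section{Introduction}\label{sec:intro}

A two-way finite automaton and an input word determine a graph of
configurations, and acceptance is a question about paths in that graph.
The graph has $n$ vertices at each tape cell, where $n$ is the number of
states, but its length is unbounded. We ask how many states a two-way
deterministic finite automaton (2DFA) needs in order to answer such a
question and halt.

For deterministic sources the answer is known exactly. The
configurations connected to the accepting one form a tree, and Sipser
observed that a machine can walk around this tree~\cite{Sipser1980}.
Geffert, Mereghetti, and Pighizzini did so with $4n$ states~\cite{GMP}.
Arif proved that a factor of two is unavoidable for
complementation~\cite{ArifTwo}, and then that the worst case in their
model is $4n-3$ for all large $n$~\cite{ArifExact}.

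For nondeterministic sources this is the problem of Sakoda and
Sipser~\cite{SakodaSipser1978}. A recent preprint of OpenAI proves that
$2^{\Omega(n)}$ states are needed~\cite{OpenAILiveness}. The standard
upper bound is much larger. It comes from Shepherdson's one-way
simulation~\cite{Shepherdson1959}, which stores a table describing all
paths through the prefix read so far. The table is a relation of
$\Theta(n^2)$ bits in general, a matrix when paths are counted, and a
partition of $\Theta(n\log n)$ bits when the graph is undirected. Thus
even the order of growth of the exponent is at issue. Can the simulator
use its own two-way motion to manage with $O(n)$ bits?

We show that it can for three kinds of source. The first is
\emph{symmetric} automata, whose moves may be retraced, so that
acceptance is undirected connectivity. The second is \emph{unambiguous}
automata with acyclic configuration graphs. For both we construct a
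halting 2DFA with at most
\[
 2\cdot16^n+2
\]
states. The third is automata with acyclic configuration graphs and
weights in a finite ring $K$, for which we use at most $2|K|^{4n}+2$
states. For $K=\FF_2$ we also prove an exponential lower bound, so the
cost in that case is $2^{\Theta(n)}$. Our method needs subtraction, and
it does not cover arbitrary nondeterministic sources.

In each of the three cases, acceptance or rejection amounts to the
solvability of a system of linear equations laid out along the tape,
with $O(n)$ unknowns at each boundary between cells. A one-way
nondeterministic automaton can guess the values of these unknowns. Its
states form an abelian group $G$, and its transition relations are
cosets. Our central result is that every such automaton has an
equivalent 2DFA of quadratic size.

The deterministic machine carries an element of $G$ and a character of
$G$. The element is a tentative solution, and the character is a
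tentative combination of equations. Wherever either of them can be
continued in several ways, the machine picks one arbitrarily. When the
element violates an equation, the machine adds a multiple of that
equation to the character and turns around. When the character cannot be
continued past a free unknown, the machine changes that unknown and
turns around. Corrections of this kind may be nested to depth
$\Theta(\log|G|)$, but there is no stack. All pending corrections are
added together in the same two registers. The machine does not record
where it turned or what it guessed earlier. We prove that each
correction nevertheless returns to the place that caused it, with the
violation repaired.

\paragraph{Related work.}
Kapoutsis~\cite{Kapoutsis2005} determined the exact costs of converting
two-way automata into one-way ones. Vardi~\cite{Vardi1989} showed that
the complement of an $n$-state two-way nondeterministic automaton has a
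one-way \emph{nondeterministic} recognizer with $2^{O(n)}$ states, and
an exponential cost is necessary even for two-way
recognizers~\cite{OpenAIComplementation}. Our reductions follow Vardi in
guessing a labeling of the configurations. Symmetric computation is due
to Lewis and Papadimitriou~\cite{LewisPapadimitriou1982}. Reingold's
algorithm~\cite{Reingold2008} decides undirected connectivity in
logarithmic space, but it stores names of vertices and so does not give
a finite automaton.

The expression of undirected connectivity by linear equations is
standard; see Karchmer and Wigderson~\cite{KarchmerWigderson1993}. The
Cut\,\&\,Count method~\cite{CutCount} also replaces partitions by cuts
to remove a logarithm from an exponent, there in the running time of
randomized algorithms. Automata whose transition relations are subgroups
are the group trellises of coding theory, and Lemma~\ref{lem:duality} is
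a form of their standard duality~\cite{Forney2001}. Our walk was
suggested by the interval decomposition of zigzag
persistence~\cite{CarlssonDeSilva2010}, although the proof does not use
it. The lower bound applies the through-channel method
of~\cite{ArifTwo}. The new ingredient is the walk of
Section~\ref{sec:walk} and its analysis. The upper bounds rely only on
elementary facts about characters of finite abelian groups.

\section{Preliminaries and main result}\label{sec:model}

\subsection{Automata and acceptance}

We use the tape conventions of~\cite{ArifTwo}. A \emph{two-way
automaton} is a tuple $A=(Q,\Sigma,\delta,s,f)$ with $s,f\in Q$ and
\[
 \delta\subseteq Q\times(\Sigma\sqcup\{\LL,\RR\})\times Q\times\{-1,+1\}.
\]
On input $w=a_1\cdots a_t$, the tape also holds the endmarkers $a_0=\LL$
and $a_{t+1}=\RR$. No transition leaves the tape, and $f$ has no
transition on $\LL$. The \emph{configuration graph} has vertex set
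$Q\times\{0,\ldots,t+1\}$ and an edge from $(p,i)$ to $(q,i+e)$ whenever
$(p,a_i,q,e)\in\delta$. An \emph{accepting computation} is a directed
path from $(s,0)$ to $(f,0)$, and $L(A)$ is the set of words that have
one. A 2DFA has at most one transition for each state and symbol. It is
\emph{halting} if its computation from $(s,0)$ is finite on every word.

A \emph{symmetric} automaton may follow edges in either direction. Its
language $\Lsym(A)$ consists of the words for which $(s,0)$ and $(f,0)$
are connected in the underlying undirected graph. No restriction is
placed on this graph.

Call $A$ \emph{loop-free} if none of its configuration graphs has a
directed cycle. This condition concerns all configurations, reachable or
not. Call $A$ \emph{$k$-ambiguous} if every word has at most $k$
accepting computations, and \emph{unambiguous} if $k=1$. Suppose that
$A$ is loop-free and that each transition has a weight in a finite ring
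$K$ with identity, not necessarily commutative. The weight of a path is
the ordered product of its transition weights. For $c\in K$, let
$L_c(A)$ be the set of words whose accepting computations have total
weight $c$.

Let $Q^+$ and $Q^-$ be the sets of states entered by a right move and by
a left move, and put
\[
 d(A)=|Q^+|+|Q^-|\le2|Q|.
\]
If no state is entered in both directions, then $d(A)\le|Q|$.

\subsection{State complexity}

Let $\stc(L)$ be the least size of a 2DFA for $L$, and let $\hsc(L)$ be
the least size of a halting one. Write $\overline L=\Sigma^*\setminus L$.

\begin{theorem}[Linear exponent]\label{thm:main}
Let $A$ be an $n$-state two-way automaton over any alphabet, and let
$d=d(A)\le2n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hsc(\Lsym(A))\le2\cdot4^d+2$.
\item If $A$ is loop-free and $k$-ambiguous, $k\ge1$, then
$\hsc(L(A))\le2(k+1)^{2d}+2$.
\item If $A$ is loop-free and weighted over a finite ring $K$, then
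$\hsc(L_c(A))\le2|K|^{2d}+2$ for every $c\in K$.
\end{enumerate}
The same bounds hold for the complements of these languages. Conversely,
for every $n\ge6$ there is an $n$-state automaton as in \textup{(iii)},
with $K=\FF_2$ and $d=n$, such that $\stc(L_1(A))\ge2^{n-1}-1$.
\end{theorem}

The upper bounds pass through the following one-way model. By a
\emph{coset} in an abelian group we mean a translate of a subgroup, or
the empty set. A \emph{coset automaton} on a finite abelian group $G$
consists of cosets $I,T\subseteq G$ and a coset $R_a\subseteq G\times G$
for each letter $a$. It accepts $a_1\cdots a_t$ if there are
$x_0,\ldots,x_t\in G$ with
\begin{equation}\label{eq:run}
 x_0\in I,\qquad (x_{i-1},x_i)\in R_{a_i}\quad(1\le i\le t),
 \qquad x_t\in T.
\end{equation}

\begin{theorem}[Coset automata]\label{thm:coset}
If $L$ is the language of a coset automaton on $G$, then
\[
 \hsc(L)\le2|G|^2+2,\qquad \hsc(\overline L)\le2|G|^2+2.
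\]
\end{theorem}

Sections~\ref{sec:chains} and~\ref{sec:walk} prove
Theorem~\ref{thm:coset}. Sections~\ref{sec:upper} and~\ref{sec:lower}
prove Theorem~\ref{thm:main}.

\section{Chains of groups and their threads}\label{sec:chains}

\subsection{Links}

We first cut each letter into steps that introduce or remove a single
factor of prime order. A \emph{chain} is a sequence $G_0,\ldots,G_N$ of
finite abelian groups, with a \emph{link} between each two consecutive
groups. The indices $0,\ldots,N$ are its \emph{nodes}. There are two
kinds of link.
\begin{itemize}
\item A \emph{bijective link} is a map $x\mapsto\varphi(x)+c$ from one
of the two groups to the other, where $\varphi$ is an isomorphism. We
call $c$ its \emph{offset}.
\item A \emph{prime link} joins a \emph{large} group $B$ and a
\emph{small} group $S$, where $|B|=p|S|$ for a prime $p$. It is either
an injective homomorphism $\iota:S\to B$ or a surjective homomorphism
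$\pi:B\to S$. The large group may be on either side.
\end{itemize}
A \emph{solution} of the chain is a choice of $x_i\in G_i$ at every node
such that the map of each link sends the element chosen in its domain to
the element chosen in its codomain.

\begin{lemma}[Cosets as chains]\label{lem:factor}
For finite abelian groups $G,G'$ and a nonempty coset
$R\subseteq G\times G'$, there is a chain from $G$ to $G'$, with at
least one link, such that $R$ is the set of pairs of end values of its
solutions.
\end{lemma}
\begin{proof}
Write $R=(\alpha,\beta)+H$ for a subgroup $H$. Then $R$ is the set of
pairs of end values of compatible elements in
\[
 G\xrightarrow{\ x\mapsto x-\alpha\ }G\longleftarrow H
 \longrightarrow G'\xrightarrow{\ x\mapsto x+\beta\ }G',
\]
where the middle maps are the projections. Take composition series of
the kernel and of the cokernel of each projection. They factor it into
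surjections with kernels of prime order, an isomorphism, and injections
with images of prime index.
\end{proof}

\subsection{Characters and keys}

For a finite abelian group $G$, let
$\widehat G=\operatorname{Hom}(G,\QQ/\ZZ)$ be its group of characters.
Recall that $|\widehat G|=|G|$, that characters separate points, and
that every character of a subgroup extends to the group. Put
\begin{equation}\label{eq:double}
 W(G)=G\times\widehat G,\qquad
 \pair{(x,y)}{(x',y')}=y(x')+y'(x).
\end{equation}
This pairing is symmetric, additive in each argument, and nondegenerate.
Hence the annihilators of subgroups $U,V\le W(G)$ satisfy
\begin{equation}\label{eq:annihilators}
 (U^\perp)^\perp=U,\qquad (U\cap V)^\perp=U^\perp+V^\perp.
\end{equation}
We write $\ZZ k$ for the subgroup generated by an element $k$, and
$k^\perp$ for its annihilator.

\begin{lemma}[The key of a prime link]\label{lem:key}
For every prime link with $|B|=p|S|$, there are an element $k\in W(B)$
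of order $p$ with $\pair kk=0$, and a surjective homomorphism
\[
 \rho:k^\perp\longrightarrow W(S)
\]
that has kernel $\ZZ k$ and preserves the pairing.
\end{lemma}
\begin{proof}
For an injection $\iota$, the characters of $B$ that vanish on
$\iota(S)$ form a group of order $p$. Choose a generator $g$, whose
kernel is then $\iota(S)$, and set
\begin{equation}\label{eq:injection}
 k=(0,g),\qquad k^\perp=\iota(S)\times\widehat B,\qquad
 \rho(\iota x,y)=(x,y\circ\iota).
\end{equation}
For a surjection $\pi$, choose a generator $\kappa$ of its kernel and
set
\begin{equation}\label{eq:surjection}
 k=(\kappa,0),\qquad
 k^\perp=B\times\{y\circ\pi:y\in\widehat S\},\qquad
 \rho(x,y\circ\pi)=(\pi x,y).
\end{equation}
In the first case $\rho$ is surjective because characters extend. All
other assertions follow directly from~\eqref{eq:double}.
\end{proof}

Fix these choices for each prime link, and call $k$ its \emph{key}.
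Since $k$ has order $p$, every value $\pair zk$ lies in the group
$\frac1p\ZZ/\ZZ$ of order $p$.

\subsection{Threads}

Write $W_i=W(G_i)$. Across a prime link, $z\in W(B)$ \emph{matches}
$z'\in W(S)$ if $\pair zk=0$ and $\rho z=z'$. Across a bijective link,
$(x,y)$ matches $(\varphi(x)+c,\,y\circ\varphi^{-1})$. Matching is
regarded as a symmetric relation between the two sides.

For nodes $a,b$ in either order, let $[a,b]$ be the set of nodes between
them, ends included. A \emph{thread} on $[a,b]$ is a choice of
$t_i\in W_i$ for $i\in[a,b]$ in which consecutive values match. A
\emph{homogeneous thread} is defined in the same way after all offsets
are replaced by zero. We use three immediate consequences of
Lemma~\ref{lem:key}.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The homogeneous threads on an interval form a group. A thread plus
a homogeneous thread is a thread, and the difference of two threads is a
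homogeneous thread.
\item If $u,v$ are homogeneous threads on an interval, then
$\pair{u_i}{v_i}$ does not depend on $i$.
\item A value $z$ has a match across a given link unless the link is
prime, $z$ is on its large side, and $\pair zk\ne0$. In that case we say
that the link \emph{blocks} $z$. This does not depend on the offsets.
\end{enumerate}
A chain has a solution if and only if it has a thread on $[0,N]$.
Indeed, by~\eqref{eq:injection} and~\eqref{eq:surjection}, the first
coordinates of a thread form a solution, and a solution $(x_i)$ gives
the thread $((x_i,0))$.

Let $D(a,b)\le W_a$ be the group of values at $a$ of homogeneous threads
on $[a,b]$. Let $Z(a,b)$ be the group of values at $a$ of those
homogeneous threads that vanish at $b$.

\begin{lemma}[Duality]\label{lem:duality}
For all nodes $a,b$, we have $D(a,b)=Z(a,b)^\perp$.
\end{lemma}
\begin{proof}
Property (T2) gives $D(a,b)\subseteq Z(a,b)^\perp$. We prove the other
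inclusion by induction on $|a-b|$. It is clear for $a=b$, since
$D(a,a)=W_a$. Otherwise let $a'$ be the neighbor of $a$ in $[a,b]$, and
put $D'=D(a',b)$ and $Z'=Z(a',b)$. By induction, $D'=Z'^\perp$. Let
$z\in Z(a,b)^\perp$, and consider the link between $a$ and $a'$.

If the link is bijective, its homogeneous version is an isomorphism that
preserves the pairing. It carries $D(a,b)$ onto $D'$ and $Z(a,b)$ onto
$Z'$, so $z\in D(a,b)$.

Suppose that the link is prime and $G_a$ is large. The sequence
$(k,0,\ldots,0)$ is a homogeneous thread vanishing at $b$, so
$\pair zk=0$. Every element of $Z'$ has a preimage under $\rho$, and
that preimage belongs to $Z(a,b)$. Since $\rho$ preserves the pairing,
$\rho z\in Z'^\perp=D'$. Hence $z\in D(a,b)$.

Finally suppose that $G_a$ is small. Choose $z'\in k^\perp$ with
$\rho z'=z$. For $u\in Z'\cap k^\perp$ we have $\rho u\in Z(a,b)$, and
therefore $\pair{z'}u=\pair z{\rho u}=0$. By~\eqref{eq:annihilators},
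\[
 z'\in(Z'\cap k^\perp)^\perp=D'+\ZZ k.
\]
Subtracting a multiple of $k$ from $z'$ gives a match of $z$ in $D'$.
Again $z\in D(a,b)$.
\end{proof}

The next lemma says that a blocked thread can be repaired exactly when
the blocking key cannot be traced back to its start.

\begin{lemma}[Repair or trace back]\label{lem:alternative}
Let $t$ be a thread, or a homogeneous thread, on $[a,c]$. Suppose that
$t_c$ is blocked by a link from $c$ to a node outside $[a,c]$, with key
$k$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a thread $t'$ of the same kind on $[a,c]$ with
$t'_a=t_a$ and $\pair{t'_c}k=0$.
\item $k\in D(c,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T1), the possible values $t'_c$ with $t'_a=t_a$ form the coset
$t_c+Z(c,a)$. If (b) holds, Lemma~\ref{lem:duality} shows that all of
them have the same pairing with $k$ as $t_c$. This pairing is nonzero,
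so (a) fails. If (b) fails, the same lemma gives $v\in Z(c,a)$ with
$\pair vk\ne0$. This value generates $\frac1p\ZZ/\ZZ$, where $p$ is the
order of $k$. Thus $\pair{t_c+\nu v}k=0$ for some integer $\nu$, and (a)
holds.
\end{proof}

\section{A deterministic walk}\label{sec:walk}

\subsection{The two rules}

A position of the walk is a triple $(i,z,\sigma)$ consisting of a node
$i$, a value $z\in W_i$, and a direction $\sigma\in\{-1,+1\}$. If
$i+\sigma$ is not a node, the walk \emph{stops}. Otherwise it examines
the link between $i$ and $i+\sigma$.
\begin{description}
\item[Move.] If the link does not block $z$, go to
$(i+\sigma,z',\sigma)$, where $z'$ matches $z$. When there are several
matches, use any fixed choice depending only on the link and on $z$.
\item[Turn.] If the link blocks $z$ and its key $k$ has order $p$, go to
$(i,z+\lambda k,-\sigma)$, where $\lambda\in\{1,\ldots,p-1\}$ is
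determined by
\begin{equation}\label{eq:turn}
 \lambda\pair zk=\sigma/p\qquad\text{in }\QQ/\ZZ.
\end{equation}
\end{description}
For $p=2$, a turn simply adds the key.

For example, let a surjective link introduce a free bit $x$, and let a
later injective link require $x+1=0$. Suppose that the walk chooses
$x=0$. The second link blocks it, so it changes its character from zero
to the nonzero character of $\FF_2$ and turns. The first link now blocks
this character, so the walk changes $x$ to $1$ and turns again. It then
passes the second link, which discards the character.

\subsection{Crossing an interval}

The following lemma is the main step. It shows that the correction in
the example works across an arbitrary intervening chain, although the
walk makes fresh choices each time it crosses that chain.
Figure~\ref{fig:walk} illustrates the proof.

\begin{lemma}[Crossing]\label{lem:crossing}
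Let $a$ and $b=a+j\sigma$ be nodes, where $j\ge0$ and $\sigma=\pm1$.
Suppose that $z$ is the value at $a$ of a thread on $[a,b]$. Then the
walk from $(a,z,\sigma)$ reaches a position $(b,z',\sigma)$ such that
$z$ and $z'$ are the end values of a thread on $[a,b]$.
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=Stealth,every node/.style={font=\small}]
\foreach \x/\name in {0/a,3.5/\ell,9/c,10.5/b}{
 \draw[dotted] (\x,0.5)--(\x,-2.4) node[below]{$\name$};}
\draw[->,semithick] (0,0)--node[above,pos=.7]{$t$}(9,0);
\draw[semithick] (9,0)--node[right]{$+\lambda k$}(9,-1);
\draw[->,semithick] (9,-1)--node[above]{$t+u$}(3.5,-1);
\draw[semithick] (3.5,-1)--node[left]{$+\mu k'$}(3.5,-2);
\draw[->,semithick] (3.5,-2)--node[above,pos=.39]{$t+u+v$}(10.5,-2);
\end{tikzpicture}
\caption{One correction. Each horizontal stretch up to $c$ or $\ell$ is
an application of the induction hypothesis and may contain further
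turns. Its label is a thread joining the values held at its two ends.}
\label{fig:walk}
\end{figure}

\begin{proof}
We use induction on $j$, for both directions at once. The case $j=0$ is
trivial. Let $j\ge1$ and $c=b-\sigma$. By induction the walk reaches
$(c,t_c,\sigma)$, where $t$ is a thread on $[a,c]$ with $t_a=z$. If the
link to $b$ does not block $t_c$, one move finishes the proof. Assume
that it does, and let its key $k$ have order $p$. The walk turns with
value $t_c+\lambda k$, where
\begin{equation}\label{eq:first-turn}
 \lambda\pair{t_c}k=\sigma/p.
\end{equation}

\emph{The way back.} By hypothesis, some thread starting from $z$
reaches $b$. Thus alternative (a) of Lemma~\ref{lem:alternative} holds
for $t$, and so $k\notin D(c,a)$. On the other hand, $k\in D(c,c)$. Let
$\ell$ be the node of $[a,c]$ farthest from $c$ for which
$k\in D(c,\ell)$. Then $\ell\ne a$. Since $k$ is a multiple of
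$\lambda k$,
\begin{equation}\label{eq:maximal}
 \lambda k\in D(c,\ell),\qquad \lambda k\notin D(c,\ell-\sigma).
\end{equation}
By (T1), $t_c+\lambda k$ is the value at $c$ of a thread on $[c,\ell]$.
The induction hypothesis takes the walk to $\ell$, in direction
$-\sigma$, and supplies a thread joining the two end values. Write this
thread as $t+u$. Then $u$ is a homogeneous thread on $[c,\ell]$ with
$u_c=\lambda k$.

\emph{The second turn.} By~\eqref{eq:maximal} and (T3), the link between
$\ell$ and $\ell-\sigma$ blocks $u_\ell$. Let its key $k'$ have order
$p'$. The thread $t$ crosses this link, so $\pair{t_\ell}{k'}=0$. The
link therefore blocks $t_\ell+u_\ell$, and the walk turns with value
$t_\ell+u_\ell+\mu k'$, where
\begin{equation}\label{eq:second-turn}
 \mu\pair{u_\ell}{k'}=-\sigma/p'.
\end{equation}

\emph{The way forward.} Apply Lemma~\ref{lem:alternative} to the
homogeneous thread $u$, which starts at $c$ and is blocked at $\ell$.
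Alternative (a) would contradict~\eqref{eq:maximal}. Hence
$k'\in D(\ell,c)$, and the current value of the walk is the value at
$\ell$ of a thread on $[\ell,c]$. The induction hypothesis takes the
walk back to $c$, in direction $\sigma$. Write the thread that it
supplies as $t+u+v$. Then $v$ is a homogeneous thread on $[\ell,c]$ with
$v_\ell=\mu k'$.

\emph{The block is removed.} Property (T2) and~\eqref{eq:second-turn}
give
\[
 \lambda\pair{v_c}k=\pair{v_c}{u_c}=\pair{v_\ell}{u_\ell}
 =\mu\pair{k'}{u_\ell}=-\sigma/p'.
\]
The left side lies in $\frac1p\ZZ/\ZZ$, so $p'=p$. Also
$\pair{u_c}k=\lambda\pair kk=0$. Together with~\eqref{eq:first-turn},
this yields
\[
 \lambda\pair{t_c+u_c+v_c}k=\sigma/p+0-\sigma/p=0.
\]
Since $\lambda$ is prime to $p$, the link to $b$ no longer blocks the
walk. It moves to $b$ with value
\[
 z'=\rho(t_c+u_c+v_c)=\rho(t_c+v_c),
\]
where $\rho$ belongs to that link and $u_c\in\ZZ k=\ker\rho$.

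It remains to join $z$ to $z'$ by a thread. The value $v_\ell=\mu k'$
matches zero across the link to $\ell-\sigma$. Thus $v$ extends by zeros
to a homogeneous thread on $[a,c]$, with $v_a=0$. Then $t+v$ is a thread
from $z$ at $a$ to $t_c+v_c$ at $c$, and this last value matches $z'$.
\end{proof}

\begin{lemma}[The walk decides solvability]\label{lem:decides}
Suppose that $G_0$ is trivial. The walk from $(0,0,+1)$ stops at node
$N$ if the chain has a solution, and stops at node $0$ otherwise.
\end{lemma}
\begin{proof}
If there is a solution, there is a thread on $[0,N]$. Its value at node
$0$ is zero, and Lemma~\ref{lem:crossing} takes the walk to $N$ in
direction $+1$.

Otherwise let $c<N$ be the largest node for which there is a thread on
$[0,c]$. By Lemma~\ref{lem:crossing}, the walk reaches $(c,t_c,+1)$ for
such a thread $t$. By the choice of $c$, the next link blocks $t_c$, and
alternative (a) of Lemma~\ref{lem:alternative} fails. Its key $k$
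therefore lies in $D(c,0)$. After the turn, the value $t_c+\lambda k$ is
again the end of a thread on $[0,c]$. A second application of
Lemma~\ref{lem:crossing} takes the walk to node $0$ in direction $-1$.
\end{proof}

\subsection{The transition table}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Put $R_\LL=\{0\}\times I$ and $R_\RR=T\times\{0\}$, where the outer
factor is the trivial group. Assume first that all the cosets are
nonempty. For each tape symbol $a$, fix a chain for $R_a$ by
Lemma~\ref{lem:factor}, together with its keys and its choices of
matches. Call it the \emph{segment} of $a$. The segments of
$\LL,a_1,\ldots,a_t,\RR$, placed end to end, form a chain with trivial
end groups. By~\eqref{eq:run}, this chain has a solution exactly when
$a_1\cdots a_t\in L$.

The 2DFA has state set
\[
 \bigl(W(G)\times\{-1,+1\}\bigr)\sqcup\{s,f\},
\]
of size $2|G|^2+2$. State $(z,+1)$ on a cell represents the walk at the
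left end of the segment of that cell, with value $z$ and direction $+1$.
State $(z,-1)$ represents it at the right end, with direction $-1$.
State $s$ on $\LL$ represents $(0,0,+1)$.

To define a transition, follow the walk along the links of the current
segment until it is at the right end with direction $+1$, or at the left
end with direction $-1$. If its value and direction are then $z'$ and
$\sigma'$, enter state $(z',\sigma')$ and move by $\sigma'$. There are
two exceptions. Leaving the segment of $\RR$ on the right gives the
verdict \emph{yes}, and leaving the segment of $\LL$ on the left gives
\emph{no}. If the walk never leaves the segment, the transition is
undefined. Each transition depends only on the state and the scanned
symbol. By Lemma~\ref{lem:decides}, the computation from $(s,0)$ reaches
the correct verdict on every word.

If some $R_a$ is empty, define the segments using any nonempty coset in
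its place, and give the verdict \emph{no} as soon as $a$ is scanned. The
machine follows the walk until then, so it still reaches a verdict. It
cannot say \emph{yes} without scanning every cell, so the verdict is
still correct.

Finally let $f$ move left on every symbol except $\LL$. To recognize
$L$, implement \emph{yes} by a legal move into $f$ and \emph{no} by an
undefined transition. To recognize $\overline L$, exchange the two. Both
machines halt.
\end{proof}

\section{From two-way automata to cosets}\label{sec:upper}

We now describe the three kinds of source by coset automata. In each
case the state $x_i$ of~\eqref{eq:run} is a pair $(r_i,l_i)$ attached to
the boundary between cells $i$ and $i+1$. Its components are indexed by
$Q^+$ and $Q^-$. The solutions of a system of additive equations with
constant terms form a coset, and so does any projection of them.

\subsection{Symmetric automata}

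\begin{lemma}\label{lem:symmetric}
The complement of $\Lsym(A)$ is the language of a coset automaton on a
group of order $2^{d(A)}$.
\end{lemma}
\begin{proof}
A word is outside $\Lsym(A)$ exactly when its configurations can be
colored by $\FF_2$ so that the ends of each edge have equal colors,
$(s,0)$ has color $1$, and $(f,0)$ has color $0$. Take
$G=\FF_2^{Q^+}\times\FF_2^{Q^-}$. The intended value of $r_i(q)$ is the
color of $(q,i+1)$, and that of $l_i(q)$ is the color of $(q,i)$.

Put $((r,l),(r',l'))$ in $R_a$ if there is $z\in\FF_2^Q$ such that
\begin{align}
 z|_{Q^+}&=r,& z(p)&=l(q)\quad\text{for all }(p,a,q,-1)\in\delta,
 \label{eq:left-colors}\\
 z|_{Q^-}&=l',& z(p)&=r'(q)\quad\text{for all }(p,a,q,+1)\in\delta.
 \label{eq:right-colors}
\end{align}
Let $I$ be the set of pairs $(r',l')$ for which some $z$ with $z(s)=1$
and $z(f)=0$ satisfies~\eqref{eq:right-colors} for $a=\LL$. Let $T$ be
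the set of pairs $(r,l)$ for which some $z$
satisfies~\eqref{eq:left-colors} for $a=\RR$. All these sets are cosets.

A coloring as above gives a run, with $z$ the coloring of the current
cell. Conversely, given a run, choose a witness $z$ at each cell and use
it to color that cell. The first conditions in~\eqref{eq:left-colors}
and~\eqref{eq:right-colors} give $r_i$ and $l_i$ their intended values.
The second conditions then say that every edge joins equal colors.
\end{proof}

\subsection{Weighted automata}

\begin{lemma}\label{lem:weighted}
If $A$ is loop-free and weighted over a finite ring $K$, then each
$L_c(A)$ is the language of a coset automaton on a group of order
$|K|^{d(A)}$.
\end{lemma}
\begin{proof}
Let $M_a^+$ and $M_a^-$ be the $Q\times Q$ matrices of weights of the
right and left moves on $a$, with zero for an absent transition. Regard
$K^{Q^+}$ and $K^{Q^-}$ as groups of row vectors in $K^Q$, and let $e_s$
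be the unit vector at $s$. Consider the equations
\begin{equation}\label{eq:path-sums}
 z_i=[i=0]\,e_s+z_{i-1}M^+_{a_{i-1}}+z_{i+1}M^-_{a_{i+1}}
 \qquad(0\le i\le t+1)
\end{equation}
in unknowns $z_i\in K^Q$. Here $[i=0]$ is an indicator, and terms
referring to cells outside the tape are omitted. The equation for
$z_i(q)$ expresses it through the values at the predecessors of $(q,i)$.
The configuration graph is acyclic, so induction along a topological
order shows that the system has exactly one solution. In it, $z_i(q)$ is
the total weight of the paths from $(s,0)$ to $(q,i)$. Thus the input
belongs to $L_c(A)$ exactly when~\eqref{eq:path-sums} has a solution
with $z_0(f)=c$.

Take the additive group $G=K^{Q^+}\times K^{Q^-}$ and the cosets
\begin{align*}
 I&=\{(r,l): r=(e_s+l)M_\LL^+,\ (e_s+l)(f)=c\},\\
 R_a&=\{((r,l),(r',l')): r'=(r+l')M_a^+,\ l=(r+l')M_a^-\},\\
 T&=\{(r,l): l=rM_\RR^-\}.
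\end{align*}
A solution of~\eqref{eq:path-sums} with $z_0(f)=c$ gives the run
$r_i=z_iM^+_{a_i}$, $l_i=z_{i+1}M^-_{a_{i+1}}$. Conversely, a run gives
such a solution by $z_0=e_s+l_0$, $z_i=r_{i-1}+l_i$ for $1\le i\le t$,
and $z_{t+1}=r_t$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The \emph{interval diagram} of a nonempty word, for a given 2DFA,
records the first exit from that word for every state and side of entry.
Diagrams form a finite semigroup under concatenation, and words with
equal diagrams are interchangeable in every
context~\cite[Lemma~4.1]{ArifTwo}. We use the following consequence of
\cite[Lemmas~4.3--4.5]{ArifTwo}. Those lemmas are applied there to a
product of alternating groups, but their proofs use no property of the
group or of the recognized language.

\begin{lemma}[Arif]\label{lem:channels}
Suppose that a semigroup of interval diagrams of an $m$-state 2DFA maps
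homomorphically onto a group $\Gamma$. Then it contains a group that
maps onto $\Gamma$ and acts faithfully on a set of at most $m$ points.
\end{lemma}

We also use the fact that for $h\ge5$ every proper subgroup of
$\GL_h(\FF_2)$ has index at least $2^h-1$; see~\cite{Cooperstein1978}
or \cite[Table~5.2.A]{KleidmanLiebeck1990}.

\begin{theorem}\label{thm:lower}
For $h\ge5$, let $\Sigma=\GL_h(\FF_2)$, and let $P_h$ be the set of
words whose matrix product has $(1,1)$ entry equal to $1$. Then
$\stc(P_h)\ge2^h-1$.
\end{theorem}
\begin{proof}
Fix an $m$-state 2DFA for $P_h$. If two nonempty words have different
products, permutation matrices placed on both sides move a differing
entry to position $(1,1)$. The two words therefore have different
diagrams. Hence the diagram determines the product, and the semigroup of
diagrams maps onto $\Gamma=\GL_h(\FF_2)$.

Take the group given by Lemma~\ref{lem:channels}. As in
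\cite[Section~5]{ArifTwo}, pass to a minimal subgroup $\Lambda$ that
still maps onto $\Gamma$. It is nontrivial and acts faithfully, so it
moves some point. The stabilizer of that point is a proper subgroup of
$\Lambda$ of index at most $m$. By minimality its image is a proper
subgroup of $\Gamma$, again of index at most $m$. Thus $m\ge2^h-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:coset} and Lemmas~\ref{lem:symmetric}
and~\ref{lem:weighted} give (i) and (iii), for the languages and their
complements. For (ii), give every transition weight $1$ in
$K=\ZZ/(k+1)\ZZ$. The number of accepting computations lies between $0$
and $k$, so it vanishes in $K$ only when it is zero. Hence
$L(A)=\overline{L_0(A)}$, and (iii) applies.

For the lower bound put $h=n-1$. Use states $1,\ldots,h,f$, with initial
state $1$ and all transition weights equal to $1\in\FF_2$. On $\LL$,
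state $1$ moves right and stays in state $1$. On a matrix $a$, state $p$
moves right into state $q$ whenever $a_{pq}=1$. On $\RR$, state $1$
moves left into $f$, which then moves left over all ordinary letters.
This automaton is loop-free and has $d=n$. The total weight of its
accepting computations is the $(1,1)$ entry of the product. Thus
$L_1(A)=P_h$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Comparison with one-way simulation}\label{sec:one-way}

The polynomial bound of Theorem~\ref{thm:coset} depends on the two-way
motion of the simulator.

\begin{proposition}\label{prop:one-way}
For every $h\ge1$ there is a coset automaton on $G=\FF_2^h$ for which
every equivalent one-way deterministic automaton has at least
$2^{\lfloor h^2/4\rfloor}$ states.
\end{proposition}
\begin{proof}
Take $I=T=G$. For each subspace $U$ use a letter $a_U$ with relation
$G\times U$, and for each $x\in G$ a letter $b_x$ with relation
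$\{x\}\times G$. The word $a_Ub_x$ is accepted exactly when $x\in U$.
Distinct subspaces must therefore lead to distinct states. The graphs of
the linear maps $\FF_2^{\lfloor h/2\rfloor}\to\FF_2^{\lceil h/2\rceil}$
are $2^{\lfloor h^2/4\rfloor}$ distinct subspaces.
\end{proof}

The same is true of the linear exponent in Theorem~\ref{thm:main}(i).
For a deterministic $A$, the component of the sink $(f,0)$ is a tree
directed toward it, so $\Lsym(A)=L(A)$. One-way deterministic simulation
costs $2^{\Theta(n\log n)}$ states already for these
sources~\cite{Kapoutsis2005}.

\section{Conclusion}

A two-way deterministic automaton can decide a system of linear
equations along its tape while storing only one group element and one
character. This gives halting deterministic simulations with $2^{O(n)}$
states for symmetric two-way automata, for loop-free automata of fixed
ambiguity, and for loop-free automata weighted over a fixed finite ring.
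We proved the linear exponent optimal for weights in $\FF_2$. We have
not proved lower bounds for the symmetric or unambiguous sources.

The corresponding bound for arbitrary nondeterministic sources remains
open. Lemma~\ref{lem:crossing} compares the thread found on a return
trip with the earlier one by subtracting them, and sets of reachable
states have no such operation. Unambiguous automata with cycles among
their useless configurations are also not covered, because the
system~\eqref{eq:path-sums} may then have no solution or several.

\end{document}
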